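\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\dv}{div}

\title{A short construction of volume-preserving flows\\
without closed trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of G.~Kuperberg's theorem that any 3-manifold carries a
$C^1$ volume-preserving flow with neither fixed points nor closed trajectories.
The volume-preserving Schweitzer plug comes from an explicit formula and needs
no Diophantine or H\"older estimates. Twisted plugs are replaced by a change of
coordinates around a closed trajectory, and non-compact manifolds need no plugs
at all.
\end{abstract}

\begin{theorem}[G.~Kuperberg \cite{GK}]\label{thmain}
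On any 3-manifold there is a volume-preserving flow of class $C^1$ which has
neither fixed points nor closed trajectories.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thmain},
including the non-compact and non-orientable cases. For closed manifolds we keep
the plan of \cite{GK}: find a smooth flow with finitely many closed
trajectories, then break them with a volume-preserving version of Schweitzer's
plug \cite{Schweitzer}.

Schweitzer's plug is built around a Denjoy vector field $\d_t+u\,\d_x$ on a
torus $\{z=0\}$. To preserve volume, one must balance the divergence $u_x$ by a
vertical velocity of about $-zu_x$, and yet no trajectory may descend. Kuperberg
achieves this by a sequence of Diophantine estimates for the golden ratio.
Ginzburg and G\"urel \cite{GG}, in their Hamiltonian counterexample in $\R^4$,
found a second plug, for which the rotation number is irrelevant. We use their
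central idea, which is to choose $u$ so regular that $u_x^2$ can serve as a
vertical velocity, and to dominate $zu_x$ by $u_x^2+z^2$. They need $u$ to have
H\"older derivatives and $\int u_x^2\,dx$ to be $C^2$. They extend $u$ off the
torus by averaging over rapidly shrinking squares, and must then estimate the
error and analyze the derivatives at $z=0$. The new point here is to average
$u_x$ and $u_x^2$ over the same segment $[x,x+z]$ and to complete the square
under the integral sign. There is then no error to estimate, and the regularity
can be read from the formula. We only need $u$ and $u_x^2$ to be $C^1$, which
also makes the Denjoy field quick to construct.

The other half of the proof is the following result.

\begin{theorem}\label{thfinite}
Any connected 3-manifold $M$ carries a $C^\infty$ volume-preserving flow without
fixed points which has finitely many closed trajectories, and none if $M$ is
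non-compact.
\end{theorem}

The closed case is due to Kuperberg, who also obtains a discrete set of closed
trajectories in the non-compact case. His proof realizes Dehn surgery by a
twisted plug, made from two different semi-plugs and a further plug that breaks
two annuli of closed trajectories. For non-compact manifolds it adds a wormhole
plug and a relative surgery theorem. We use none of these. An ordinary Wilson
plug \cite{Wilson} turns the surgery curve into a closed trajectory, so
degenerate that the flow extends smoothly across the surgery. (Surgery along a
closed trajectory goes back to Fried \cite{Fried}; see \cite{JZ} for a recent
construction in which a flow and its volume are extended across new cores.) The
non-compact case is an adaptation of Calabi's method of summing flows in thin
tubes \cite{Calabi}. The PL results of \cite{GK} play no part in
Theorem~\ref{thmain} and are not treated here.

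\section{Preliminaries}\label{sprelim}

Smooth means $C^\infty$, and a smooth function is \emph{flat} at a point if its
Taylor series there is zero. Subscripts $x,t,r,z$ on a function denote partial
derivatives. Fix a smooth function $\beta$ which is $0$ on $(-\infty,1/3]$ and
$1$ on $[2/3,\infty)$, and let $b=\beta'$.

Manifolds are smooth and second countable. In Theorem~\ref{thmain} we may assume
that $M$ is connected. We may also assume that it has no boundary, since
otherwise we can attach an open collar and restrict the resulting vector field.

\subsection{Volume-preserving flows}\label{sflows}

A \emph{volume} is a smooth positive density $\mu$, so no orientation is needed.
As in \cite{GK}, a volume-preserving $C^r$ flow is a $C^r$ vector field $X$
which is divergenceless for a volume. If $h>0$ is smooth, then $hX$ is
divergenceless for $\mu/h$ and has the same trajectories. Thus the volume in
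both theorems can be prescribed. Alternatively, on a non-compact manifold we can
choose $h$ to make the vector field complete.

Suppose that $X$ is smooth and divergenceless near a compact surface $\Sigma$
transverse to it. Flowing for a short interval of time $I$ gives a \emph{flow
box} $\Sigma\times I$, in which $X=\d_z$ and the volume is the product of $dz$
with an area density on $\Sigma$. If that density is $\sigma\,dr\,d\theta$ in
coordinates $(r,\theta)$, we can replace $r$ by $\int_0^r\sigma\,dr$. Hence,
near a point where $X\neq0$ or near the core of a transverse annulus, there are
\emph{standard coordinates} in which $X=\d_z$ and $\mu=dr\,d\theta\,dz$.

We will need the Poincar\'e lemma with compact supports in the following form.

\begin{lemma}\label{ldiv}
Let $\Sigma$ be a compact, connected subsurface of $T^2=\R^2/\Z^2$. A $C^1$
function $k$ on $\Sigma$ which has integral zero and vanishes near $\d\Sigma$ is
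the divergence of a $C^1$ vector field which vanishes near $\d\Sigma$.
\end{lemma}

\begin{proof}
Write $k$ as a finite sum of functions supported in small open rectangles. By
adding and subtracting bump functions along chains of overlapping rectangles, we
can give every summand integral zero. After rescaling, we may therefore suppose
that $k$ is supported in $(0,1)^2$. Put $\bar k(t)=\int_0^1k(x,t)\,dx$ and take
\[
\Bigl(\int_0^x\bigl(k(s,t)-b(s)\bar k(t)\bigr)\,ds\Bigr)\d_x
+\Bigl(b(x)\int_0^t\bar k(s)\,ds\Bigr)\d_t. \qedhere
\]
\end{proof}

\subsection{Two facts from topology}

An \emph{integral surgery} on a link removes a solid torus around each component
and reglues it so that the new meridian is a curve which crosses the old
meridian once. We quote two classical theorems.

\begin{itemize}
\item[(A)] Every closed, connected 3-manifold is obtained by integral surgery on
a link in one of the two $S^2$-bundles over $S^1$ (Lickorish and Wallace
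\cite{L1,L2,Wallace}; see also \cite{AG}). The orientable case is usually stated
for $S^3$, which is itself an integral surgery on $S^2\times S^1$.
\item[(B)] Every connected, non-compact manifold has a smooth real function
without critical points (Hirsch \cite{Hirsch}).
\end{itemize}

\section{Plugs}\label{splugs}

This section is standard \cite{Wilson,KK}, and we need only plugs on products.
Let $\Sigma$ be a compact, connected surface with an area density. A
\emph{semi-plug} is a non-vanishing, divergenceless $C^1$ vector field $W$ on
$\Sigma\times[-\delta,\delta]$ which equals $\d_z$ near the boundary and has a
trajectory that stays inside for all positive and negative time. A point of the
bottom $\Sigma\times\{-\delta\}$ is \emph{stopped} if its trajectory never
reaches the top.

\begin{lemma}\label{lstop}
Every semi-plug has a stopped point.
\end{lemma}

\begin{proof}
The union $E$ of the trajectories that start at the bottom is open, by
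transversality. If no point is stopped, the time taken to reach the top is a
continuous function on $\Sigma$, so $E$ is also compact. Then $E$ is all of
$\Sigma\times[-\delta,\delta]$. But it misses the trajectory that stays inside.
\end{proof}

Extend $W$ to $\Sigma\times[-\delta,3\delta]$ by its mirror image $-R_*W$, where
$R(p,z)=(p,2\delta-z)$. The result is the \emph{plug} of $W$. A trajectory which
enters the plug at a point $(p,-\delta)$ that is not stopped leaves at
$(p,3\delta)$, because its second half is the reflection of its first half. To
\emph{insert} the plug into a flow $X$ is to substitute it for $\d_z$ in a flow
box $\Sigma\times[-\delta,3\delta]$ with the same area density. This preserves
volume and creates no fixed points.

\begin{lemma}\label{linsert}
If $W$ has $N$ closed trajectories, then after insertion the flow has $2N$
closed trajectories inside the box. Its other closed trajectories correspond
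injectively to closed trajectories of $X$ that contain no stopped point.
\end{lemma}

\begin{proof}
The level $z=\delta$ is only crossed upward, so a closed trajectory inside the
box lies in one of the two halves. Any other closed trajectory leaves the box
each time it enters, and does so directly above its entry point. Replacing these
passages by vertical segments gives a closed trajectory of $X$ with no stopped
point and with the same points outside the box.
\end{proof}

\section{Finitely many closed trajectories}\label{sfinite}

In this section we prove Theorem~\ref{thfinite}.

\subsection{Closed 3-manifolds}

Rotate $S^2$ by an irrational multiple of $2\pi$ and, if $M$ is non-orientable,
compose with the reflection in the equator. Only the poles are periodic. The
suspension of this isometry is therefore a smooth, volume-preserving flow $X$
with at most two closed trajectories on an $S^2$-bundle $M_0$ over $S^1$. By
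(A), $M$ is obtained by integral surgery on a link in $M_0$.

In general position the link is nowhere tangent to $X$. Let $K$ be a component,
$m$ its meridian, and $l$ the longitude obtained by pushing $K$ along $X$.
Adding a small curl to $K$, as seen in projection along $X$, changes $l$ by
$\pm m$, with either sign available. So, as in \cite{GK}, we can arrange that
the surgery calls for the new meridian $l\pm m$. The normal bundle of $K$ is
orientable and has the non-vanishing section $X$, so $K$ is the core of an
annulus transverse to $X$. Take a thin flow box over this annulus, with standard
coordinates
\[
|r|\le\delta,\qquad \theta\in\R/2\pi\Z,\qquad -\delta\le z\le3\delta,
\qquad K=\{r=z=0\}.
\]
Orient $l$ by $\theta$ and $m$ by $\arg(r+iz)$. Reversing $\theta$ if necessary,
we may assume that the desired meridian is $l+m$.

We first make $K$ a closed trajectory. Choose smooth functions $e(z)$ and $o(r)$
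on $[-\delta,\delta]$, with $e=0$ and $o(r)=r$ near the endpoints, such that
$1-e$ and $o$ are flat at $0$, while $0\le e<1$ and $o'>0$ away from $0$. Let
$h(r,z)$ be a bump function supported in $(-\delta,\delta)^2$ and equal to $1$
near the origin. Adapting a formula of \cite{GK}, put
\[
g(r,z)=(1-e(z))\,r+e(z)\,o(r),\qquad
W=g_r\,\d_z-g_z\,\d_r+h\,\d_\theta .
\]
The field $W$ is divergenceless and equals $\d_z$ near the boundary of
$\{|r|,|z|\le\delta\}$. Its vertical component $g_r=1-e+eo'$ is positive except
on $K$, where $W=\d_\theta$. Thus $W$ is a smooth semi-plug whose only closed
trajectory is $K$. Insert its plug. By Lemma~\ref{linsert}, the number of closed
trajectories remains finite.

Now remove $K$, pass to the coordinates $(r,\theta',z)$ near it, where
\[
\theta'=\theta-\arg(r+iz),
\]
and fill in the circle $r=z=0$ in the new coordinates. The new meridians are
circles of constant $\theta'$, which have class $l+m$, so this is the desired
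surgery. Near the new core the volume is $dr\,d\theta'\,dz$ and
\[
W=g_r\,\d_z-g_z\,\d_r+\Bigl(1-\frac{rg_r+zg_z}{r^2+z^2}\Bigr)\d_{\theta'} .
\]
Since $g$ is flat at the origin, the fraction extends smoothly by $0$. Hence the
flow extends to a smooth, volume-preserving flow for which the new core is a
closed trajectory. No other trajectory is affected. Doing this in disjoint boxes
for all components of the link proves Theorem~\ref{thfinite} for closed $M$.

\subsection{Non-compact 3-manifolds}

Fix a volume $\mu$ and a complete Riemannian metric on $M$. By (B), there are a
smooth function $f$ and a smooth vector field $V$ with $Vf=1$. We will find a
smooth, divergenceless $X$ with $Xf>0$. Such an $X$ has neither fixed points nor
closed trajectories.

Let $\varphi_t$ be the local flow of $V$, let $p\in M$, and let $J$ be the
maximal interval on which $\varphi_t(p)$ is defined. The curve
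$t\mapsto\varphi_t(p)$ is proper: it leaves every compact set at a finite end of
$J$ by maximality, and at an infinite end because $f$ grows at unit rate.
Identify a neighborhood of $p$ in its level set of $f$ with $\R^2$, with $p=0$.
Choose a smooth function $\rho>0$ on $J$ so small that
\[
\Phi(y,t)=\varphi_t(\rho(t)y),\qquad |y|\le1,\quad t\in J,
\]
is defined and lies within distance $1$ of $\varphi_t(p)$. Then $\Phi$ is
proper. It is an embedding, because $f(\Phi(y,t))=f(p)+t$ and each $\varphi_t$
is an embedding.

Write $\Phi^*\mu=\lambda\,dy\,dt$, and let $k(y)\ge0$ be a bump function
supported in $|y|<1$ with $k(0)>0$. The field $\Phi_*(k\lambda^{-1}\d_t)$ is
divergenceless and its support is closed in $M$. It therefore extends by zero to
a smooth, divergenceless field $X_p$, with $X_pf\ge0$ everywhere and $X_pf>0$
near $p$. Choose points $p_1,p_2,\ldots$ such that the sets $\{X_{p_i}f>0\}$
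cover $M$. If $\epsilon_i>0$ decrease fast enough, then
$X=\sum\epsilon_iX_{p_i}$ converges with all derivatives on compact sets, and
$Xf>0$. This completes the proof of Theorem~\ref{thfinite}.

\section{No closed trajectories}\label{snone}

Theorem~\ref{thmain} now reduces to the following lemma.

\begin{lemma}\label{lplug}
There is a semi-plug with no closed trajectories whose plug can be inserted into
the vertical flow on Euclidean $\R^3$.
\end{lemma}

Indeed, start with the flow of Theorem~\ref{thfinite}. Choose a point on each
closed trajectory, and choose disjoint standard coordinate neighborhoods of
these points, each meeting only one closed trajectory. By a homothety and a
constant change of speed, the plug can be made as small as we like. By
Lemma~\ref{lstop}, we can insert a translate of it in each neighborhood so that
the chosen point is stopped. By Lemma~\ref{linsert}, no closed trajectory
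survives.

\subsection{A Denjoy flow}

\begin{lemma}\label{ldenjoy}
There is a vector field $D=\d_t+u(x,t)\,\d_x$ on $T^2$ such that:
\begin{itemize}
\item[(i)] Both $u$ and $F=u_x^2$ are $C^1$.
\item[(ii)] $F$ vanishes along some trajectory of $D$, but not identically.
\item[(iii)] $D$ has no closed trajectories.
\end{itemize}
\end{lemma}

\begin{proof}
We open one trajectory of an irrational flow into a strip of width $w(t)$. The
widths telescope as in \cite{GK}, but they decay more slowly. Let
\[
w(t)=\kappa\int_t^{t+1}(1+s^2)^{-3/4}\,ds,\qquad w_n(t)=w(t+n)\quad(n\in\Z),
\]
with the constant $\kappa$ chosen so that $\sum_nw_n=1$. Then $\sum_nw_n'=0$.
For bounded $t$ and $|n|\to\infty$,
\begin{equation}\label{edecay}
w_n\asymp|n|^{-3/2},\qquad w_n'=O(|n|^{-5/2}),\qquad w_n''=O(|n|^{-7/2}).
\end{equation}
Fix any irrational $\alpha$. Write $k\prec n$ if the fractional parts satisfy
$\{k\alpha\}<\{n\alpha\}$, and put
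\[
a(t)=\alpha t+\sum_k\{k\alpha\}\,w_k(t),\qquad
a_n(t)=a(t+n)-\lfloor n\alpha\rfloor .
\]
The function $a$ is $C^2$, and $a'$ and $a(t)-\alpha t$ are bounded. The number
$\{(k-n)\alpha\}-\{k\alpha\}+\{n\alpha\}$ is $1$ if $k\prec n$ and $0$
otherwise, so shifting the index of summation gives
\begin{equation}\label{eorder}
a_n=a+\sum_{k\prec n}w_k .
\end{equation}
For each $t$, the intervals $(a_n,a_n+w_n)$ are therefore disjoint, ordered by
$\prec$, and contained in $(a,a+1)$. On $\R^2$ define
\[
s_n=\frac{x-a_n(t)}{w_n(t)},\qquad
U=\sum_nw_n'\,\beta(s_n),\qquad
u(x,t)=a'(t)+\sum_{j\in\Z}U(x+j,t).
\]
Since $U=0$ for $x\le a(t)$ and for $x\ge a(t)+1$, the last sum is locally
finite.

For (i), keep $t$ bounded. The functions $b(s_n)$ have disjoint supports, on
which the differential $ds_n$ is $O(1/w_n)=O(|n|^{3/2})$. In the series
\[
dU=\sum_nw_n''\,\beta(s_n)\,dt+\sum_nw_n'\,b(s_n)\,ds_n ,
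\]
the terms of the first sum are $O(|n|^{-7/2})$, and those of the second are
$O(1/|n|)$ with disjoint supports. Both sums converge uniformly, so $U$ is
$C^1$. Likewise
\[
U_x^2=\sum_n(w_n'/w_n)^2\,b(s_n)^2
\]
is $C^1$, because its terms have disjoint supports and, by \eqref{edecay}, have
$C^1$ norm $O(|n|^{-2}|n|^{3/2})$, which tends to $0$. Hence $u$ and
$u_x^2=\sum_jU_x(x+j,t)^2$ are $C^1$.

By \eqref{eorder}, $u(a_n,t)=a'+\sum_{k\prec n}w_k'=a_n'$. Since $u$ has period
$1$ in $x$, every curve $x=a(t+n)+j$ with $n,j\in\Z$ is a trajectory of $D$. The
function
\[
u_x=\sum_{n,j}\frac{w'(t+n)}{w(t+n)}\;
b\Bigl(\frac{x+j-a(t+n)}{w(t+n)}\Bigr)
\]
has period $1$ in $t$, so $u(x,t+1)-u(x,t)$ does not depend on $x$. This
difference vanishes at $x=a(t+1)$, where both terms equal $a'(t+1)$. Thus $u$
descends to $T^2$. Moreover, $u_x$ vanishes along $x=a(t)$ but not identically,
which is (ii).

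Finally, a closed trajectory would lift to a solution of $x'=u(x,t)$ with
$x(t+q)=x(t)+p$ for some integers $p$ and $q>0$. Every solution stays between
two of the solutions $a+j$, so $x(t)-\alpha t$ is bounded. This would force
$\alpha=p/q$, and (iii) follows.
\end{proof}

\subsection{Preserving volume}

With $u$ and $F$ as in Lemma~\ref{ldenjoy}, define a function on $T^2\times\R$
by
\[
H(x,t,z)=\int_0^zu(x+s,t)\,ds-z\int_0^1(1-s)\,F(x+sz,t)\,ds .
\]
Differentiate, and integrate by parts using
$zF_x(x+sz,t)=\frac{d}{ds}F(x+sz,t)$. The result is
\begin{align}
H_z&=u(x+z,t)-\int_0^1s\,F(x+sz,t)\,ds,\label{ehz}\\
H_x&=u(x+z,t)-u(x,t)+F(x,t)-\int_0^1F(x+sz,t)\,ds.\label{ehx}
\end{align}
These formulas show that $H$, $H_z$, and $H_x$ are all $C^1$. Since $F=u_x^2$
and $u(x+z,t)-u(x,t)=z\int_0^1u_x(x+sz,t)\,ds$, equation \eqref{ehx} also gives
the key inequality
\begin{equation}\label{ekey}
F-H_x=\int_0^1\Bigl(u_x(x+sz,t)-\frac z2\Bigr)^2ds-\frac{z^2}4
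\;\ge\;-\frac{z^2}4 .
\end{equation}
It remains to cut off the divergenceless field $\d_t+H_z\d_x+(F-H_x)\d_z$. The
cut-off in $z$ will itself make up the deficit $z^2/4$.

\begin{proof}[Proof of Lemma~\ref{lplug}]
Choose a closed disk $\Delta\subset T^2$ on which $F>0$, and let $\Sigma$ be
$T^2$ with a smaller, concentric open disk removed. Following Schweitzer, embed
$\Sigma$ in $\R^3$ transversely to the vertical lines: it is a disk with two
untwisted bands, which we draw in the plane with one crossing, and we lift one
band over the other. In a thin flow box over $\Sigma$, Euclidean volume is
$\sigma(x,t)\,dx\,dt\,dz$ for a smooth function $\sigma>0$. Below, $\dv$ denotes
the divergence on $\Sigma$ with respect to $dx\,dt$.

Let $\eta:\Sigma\to[0,1]$ be smooth, equal to $0$ near $\d\Sigma$ and to $1$
outside $\Delta$. Put
\[
\phi=(1-\eta)\sigma+c\,\eta F,\qquad\text{where}\quad
c=\frac{\int_\Sigma\eta\sigma}{\int_\Sigma\eta F}>0 .
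\]
Then $\phi>0$ on $\Sigma\cap\Delta$ and $\phi=cF$ elsewhere. By
Lemma~\ref{ldiv}, $\sigma-\phi=\dv B$ for a $C^1$ vector field $B$ on $\Sigma$
which vanishes near $\d\Sigma$. For a small $\delta>0$, let $\chi(z)$ be a
smooth function on $[-\delta,\delta]$ which vanishes near the endpoints, with
$\chi(0)=1$ and $0\le\chi\le1-z^2/\delta^2$. On $\Sigma\times[-\delta,\delta]$
define
\[
A=\chi\cdot\bigl(B+c\,\eta\,(H\,\d_x+z\,\d_t)\bigr),\qquad
v=\sigma-\dv A,\qquad
W=\frac1\sigma\Bigl(\frac{\d A}{\d z}+v\,\d_z\Bigr).
\]
The field $W$ is $C^1$, because $H$, $H_x$, $H_z$, $B$, and $\dv B$ are. It
equals $\d_z$ near the boundary, where $A=0$. It preserves
$\sigma\,dx\,dt\,dz$, because $\dv$ and $\d/\d z$ commute on distributions.

Its vertical component has the sign of
\[
v=(1-\chi)\,\sigma+\chi\,\psi,\qquad\text{where}\quad
\psi=\phi-c\,(\eta H_x+\eta_xH+z\,\eta_t).
\]
The function $\psi$ does not depend on $\delta$, and it equals $\phi$ at $z=0$.
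Over the compact set $\Sigma\cap\Delta$ we therefore have $\psi>0$, and hence
$v>0$, if $\delta$ is small. Over the rest of $\Sigma$ we have
$\psi=c\,(F-H_x)$, so \eqref{ekey} gives
\[
v\ge\Bigl(\frac{\sigma}{\delta^2}-\frac c4\Bigr)z^2 .
\]
For small $\delta$, it follows that $v>0$ when $z\ne0$. At $z=0$ we have
$v=\phi$. Thus $v\ge0$, and $v$ vanishes exactly on
\[
Z=\{z=0,\ F=0\}.
\]
On $Z$ we have $\eta=\chi=1$, $\chi'=0$, and $H_z=u$ by \eqref{ehz}, so
$W=(c/\sigma)D$ there. In particular, $W$ never vanishes. The trajectory of
Lemma~\ref{ldenjoy}(ii) lies in $Z$ and is a trajectory of $W$ for all time, so
$W$ is a semi-plug. Since $z$ never decreases along $W$, a closed trajectory of
$W$ would lie in $Z$ and would be a closed trajectory of $D$. By
Lemma~\ref{ldenjoy}(iii), there is none.
\end{proof}

This completes the proof of Theorem~\ref{thmain}.

\end{document}
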